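\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\K}{\mathcal K_p}

\title[Solutions congruent to modular forms]{On solutions of the Kaneko--Zagier equation\\ which are congruent to modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

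\begin{document}
\maketitle

\section{Introduction}

We are concerned with the power series solutions of
$$(\#)_k\qquad f''-\frac{k+1}{6}E_2f'+\frac{k(k+1)}{12}E_2'f=0 .$$
Here $'=q\,d/dq$ with $q=e^{2\pi i\tau}$, and $E_2,E_4,\dots$ are the Eisenstein series on $\SL(\Z)$ with constant term $1$. We allow $k$ to be any complex number, and always write
$$h=\frac{k+1}{6}.$$

Kaneko and Zagier \cite{KZ} met this equation in their study of supersingular $j$-invariants. Kaneko and Koike \cite[Theorems 1 and 2]{KK} wrote down modular solutions of levels $1$ to $4$, as well as quasimodular solutions, and conjectured that for integral and half-integral $k$ there are no other modular ones. Kaneko \cite{Kan} added solutions of level $5$. The resulting list is now known to be complete. Saber and Sebbar \cite{SS} showed that there are two independent modular solutions exactly when $h$ has denominator $2,3,4$ or $5$, and Sakai and Tsutsumi \cite{ST1,ST2} determined the dimension of the space of modular solutions for rational $k$. These proofs use the monodromy of the equation. The denominators of the solutions were studied in \cite{FM,FGM}.

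Our aim is to show that the list stays complete when ``equal to a modular form'' is weakened to a single congruence. If, for one prime $p\ge5$, a normalized solution is congruent modulo $p^2$ to a sum of modular forms of any weights and levels, then it is one of the known modular or quasimodular solutions (Theorem 1 in Section 2). In particular, these are the only normalized solutions which are $p$-adic modular forms.

Neither the modulus nor the range of primes can be improved, and we determine what happens beyond them. Modulo $p$, the new solutions are parametrized by the translates of an explicit Cantor set of $p$-adic weights (Theorem 2). For $p=2,3$, there are whole families of $p$-adic modular solutions with $h\notin\Z_p$, but only the known ones with $h\in\Z_p$ (Theorem 3). Theorem 1 is proved in Sections 3--5, and the other two in Sections 6 and 7.

\section{Description of the solutions congruent to modular forms}

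We first fix notation. Let $\eta$, $\D=\eta^{24}$ and $j=E_4^3/\D$ be as usual. Put $\vt=(\sum_{n\in\Z}q^{n^2/2})^4$, a form of weight $2$ on $\G(2)$, and let $\la=16q^{1/2}-128q+\cdots$ be Legendre's modular function. Put also
$$z=\frac{1728}{j},\qquad w=\frac{1-E_6E_4^{-3/2}}2=432q+\cdots,\qquad R=\frac{E_4^{3/2}+E_6}{2}=1-72q+\cdots,$$
so that $z=4w(1-w)$. Let $F(a,b,c;x)$ be the Gauss hypergeometric series. Unless $h$ is a positive integer, $(\#)_k$ has a unique solution $f_k=1+\mathrm O(q)$ in integral powers of $q$, and
\begin{align}
f_k&=E_4^{k/4}\,F\Bigl(-\frac k{12},-\frac{k-4}{12},1-h;z\Bigr)\label{fz}\\
&=E_4^{-1/4}R^{h}\,F\Bigl(\frac16,\frac56,1-h;w\Bigr)\label{fw}\\
&=\vt^{k/2}\,F\Bigl(-\frac k2,\frac12-h,1-2h;\la\Bigr)\qquad(2h\notin\Z).\label{fl}
\end{align}
Formula \eqref{fz} is in \cite{KZ,KK} for infinitely many $k$. It holds for all $k$ because each coefficient is a rational function of $k$. The quadratic transformation followed by Euler's transformation gives \eqref{fw}. For \eqref{fl}, note that $f/\vt^{k/2}$ satisfies a Fuchsian equation in $\la$ with exponents $(0,2h)$, $(0,2h)$, $(-k/2,2h-k/2)$ at $0,1,\infty$.

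When $h$ is rational and not a negative integer, we also have the solution
$$f_k^*=\D^hf_{-k-2}=q^h+\mathrm O(q^{h+1}).$$
We call $f_k$ and $f_k^*$, when they exist, the \emph{normalized solutions}. They span the solutions which are series in some $q^{1/M}$. We call $f_k$ \emph{classical} in the following cases:
\begin{itemize}
\item[(C1)] $k$ is a non-negative integer congruent to $0$ or $4$ modulo $6$;
\item[(C2)] $h$ is a rational number with denominator $2,3,4$ or $5$;
\item[(C3)] $h$ is an integer $\le0$.
\end{itemize}
We call $f_k^*$ classical if $f_{-k-2}$ is. These are the solutions of \cite{KK,Kan}, up to the factor $\D^h$. In cases (C1) and (C2), $f_k/\eta^{2k}$ is a modular function on a congruence subgroup with poles only at the cusps. In case (C3), $\D^{-h}f_k$ is a polynomial in $E_2,E_4,E_6$. Observe that $f_k$, if it exists, is classical whenever $k$ is an odd integer, or $k$ is an even integer $\ge0$, or $2h\in\Z$.

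Now fix a prime $p$ and an identification of $\mathbb C$ with $\overline\Q_p$, with $|p|=1/p$. A series is \emph{bounded} if its coefficients form a bounded subset of a finite extension of $\Q_p$. Its Gauss norm is then the largest absolute value of a coefficient, and it is \emph{primitive} if this norm is $1$. A bar denotes reduction to characteristic $p$.

A \emph{sum of forms} on a group means a finite sum of holomorphic modular forms on it of various integral weights. A \emph{$p$-adic modular form} is a uniform limit of sums of forms on a fixed $\G(M)$. We call a group \emph{admissible} if it is $\G\cap\G(M)$, where $M\ge1$ is arbitrary and $\G$ is a normal subgroup of $\SL(\Z)$, congruence or not, of finite index prime to $p$.

Finally, a series is \emph{modular modulo $p^n$} if it is bounded and a primitive multiple $f$ of it satisfies
\begin{equation}\label{cong}
\D^af^e\equiv g\pmod{p^n}
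\end{equation}
for some integer $a\ge0$, some $e\ge1$ prime to $p$, and some sum of forms $g$ on an admissible group. The exponents $a$ and $e$ allow for poles at the cusps and for fractional weights.

\begin{theorem}
Let $p\ge5$ and let $k$ be arbitrary. For a normalized solution of $(\#)_k$ the following are equivalent.
\begin{itemize}
\item[(i)] It is modular modulo $p^2$.
\item[(ii)] It is modular modulo every power of $p$.
\item[(iii)] It is classical and $h\in\Z_p$.
\end{itemize}
\end{theorem}

\begin{corollary}
A solution of $(\#)_k$ which is a $p$-adic modular form for one prime $p\ge5$ is a linear combination of classical solutions.
\end{corollary}

Indeed, its components along $f_k$ and $f_k^*$ are linear combinations of its translates under $\tau\mapsto\tau+1$, so they are $p$-adic modular forms too.

\begin{remark}
1. The condition $h\in\Z_p$ in (iii) removes only the solutions of level $5$ when $p=5$.

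2. A subgroup of finite index contains an admissible group for almost all $p$. By Eisenstein's theorem, a modular form on it with algebraic coefficients is bounded for almost all $p$. Thus Theorem 1 contains the completeness of the list recalled in Section 1.

3. The restrictions to normalized solutions and to admissible groups are both needed; see the end of Section 5.
\end{remark}

To describe the situation modulo $p$, let $\K\subset\Z_p$ be the set of numbers
$$(p-1)\sum_{i\ge0}\varepsilon_ip^i,\qquad \varepsilon_i\in\{0,1\},$$
where, if $p\equiv5\bmod6$, we require every $1$ in the sequence $(\varepsilon_i)$ to be preceded by an even total number of $0$'s. There is no condition if $p\equiv1\bmod 6$.

\begin{theorem}
Let $p\ge5$.
\begin{itemize}
\item[(i)] If $k\in\K$, then $f_k\in\Z_p[[q]]$ and $f_k\equiv1\pmod p$.
\item[(ii)] Suppose $f_k$ is not classical. It has a primitive multiple congruent modulo $p$ to a sum of forms on a congruence subgroup if and only if
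$$k\in\K+6\Z\quad\text{and}\quad k\notin\Z .$$
In that case the sum may be taken to be a single modular form on $\SL(\Z)$.
\end{itemize}
\end{theorem}

The case $k=p-1$ of (i) is the congruence of \cite{KZ}. The set $\K$ is uncountable and contains, for example, $k=-1/(p^2+p+1)$. For this $k$ we have $f_k\equiv1\bmod p$, although $f_k$ is not modular modulo $p^2$.

The two remaining primes behave differently. For them we treat $p$-adic modular forms, rather than a fixed modulus. Since $f_k^*=\D^hf_{-k-2}$, we state the result for $f_k$.

\begin{theorem}
Let $p=2$ or $3$.
\begin{itemize}
\item[(i)] Suppose $h\notin\Z_p$, and put $\delta=p^{1/(p-1)}|12(k+1)|$. If $\delta<1$, in particular if $|k|\le1$, then $f_k$ is a $p$-adic modular form. If $\delta=1$, then $f_k^p$ is one. If $\delta>1$, then $f_k$ is not bounded.
\item[(ii)] Suppose $h\in\Z_p$. Then $\D^\sigma f_k$ is a $p$-adic modular form for some $\sigma\in\Q\cap\Z_p$ if and only if $f_k$ is classical.
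\end{itemize}
\end{theorem}

\section{Denominators, and modular forms modulo $p$}

\begin{lemma}\label{den}
Suppose $h\notin\Z_p$.
\begin{itemize}
\item[(i)] The coefficients of $F(\frac16,\frac56,1-h;432X)$ tend to $0$.
\item[(ii)] If $p\ge5$, no normalized solution of $(\#)_k$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
Take an integer $D\ge0$ with $\ord_p(i-h)\le D$ for all $i\in\Z$. Among $m$ consecutive integers $i$, at most $\lceil m/p^s\rceil$ satisfy $\ord_p(i-h)>s-1$. The product of these $m$ numbers $i-h$ therefore has valuation at most $m(1-p^{-D})/(p-1)+D$. As $\ord_p(m!)=m/(p-1)+\mathrm O(\log m)$, both $|\binom hm|$ and $|\binom{m-h}m|$ grow exponentially. The $m$th coefficient in (i) is the integer $(6m)!/((3m)!(2m)!m!)$ divided by $\binom{m-h}m$, which proves (i).

Let $p\ge5$. Then $X=R-1$ is a coordinate on the disc $|q|<1$. If $f_k$ were bounded, $(1+X)^h$ would be a quotient of bounded series by \eqref{fw} and (i), hence meromorphic on the disc. Its logarithmic derivative has no pole there, so it would be holomorphic. This contradicts the growth of $\binom hm$. For $f_k^*$ we argue in the same way with $X=\D/(qR)-1=48q+\cdots$.
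\end{proof}

Let $\W$ be the ring of Witt vectors of $\Fb$, let $[P]\in\W$ be the Teichm\"uller lift of $P\in\Fb$, and put $K=\Fb(j)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $N$ prime to $p$, let $V_N\subset\W[[q^{1/N}]]$ be Katz's ring of functions on the Igusa tower of level $N$ which are holomorphic at the cusps. We use the following facts \cite{Ig,K1,K2,Go}.
\begin{itemize}
\item[(V1)] $V_N$ is $p$-adically closed, and $V_N/pV_N$ embeds in $\Fb[[q^{1/N}]]$. It contains every sum of forms on $\G(N)\cap\G_1(p^r)$ whose expansion has coefficients in $\W$.
\item[(V2)] The group $\SL(\Z/N)\times\Z_p^\times$ acts on $V_N$. The first factor acts in the usual way, with invariants $V_1$, and $u\in\Z_p^\times$ multiplies a form of weight $\kappa$ and level $N$ by $u^\kappa$. The series $E_2$ lies in $V_1$ and has weight $2$. The operator $q\,d/dq$ preserves $V_N$, commutes with the first factor, and raises weights by $2$. The operator $U\colon\sum a_nq^n\mapsto\sum a_{pn}q^n$ preserves $V_1$ and commutes with $\Z_p^\times$.
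\item[(V3)] The fraction field $I_N$ of $V_N/pV_N$ is Galois over $K$, with group $(\SL(\Z/N)\times\Z_p^\times)/\pm1$. The invariants in $V_N/pV_N$ have poles only at supersingular $j$.
\end{itemize}

Two reductions will be made without further comment. First, suppose a series whose exponents have denominators prime to $p$ is congruent to a sum of forms $g$ on $\G\cap\G(Np^r)$. Enlarge $N$ so that $T^N\in\G$ and the series is in $q^{1/N}$. Averaging $g$ over the powers of $T^N$ deletes the terms which are not powers of $q^{1/N}$, so we may assume that $g$ belongs to $\G\cap\G(N)\cap\G_1(p^r)$. Second, the forms on $\G(N)\cap\G_1(p^r)$ are spanned by forms with coefficients in $\Z$. Hence a sum of such forms with coefficients in the integers $\mathcal O$ of a finite extension of $\Q_p$ decomposes, along any $\Z_p$-basis of $\mathcal O$, into sums of forms with coefficients in $\Z_p$.

From here to the end of Section 6 we assume $p\ge5$. Recall from \cite{Se} that $\bar E_{p-1}=1$ and $\bar E_{p+1}=\bar E_2$, and that $q\,d/dq$ raises the weight of a form modulo $p$ by $p+1$. Moreover the polynomials in $\F_p[\la]$
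$$H=\overline{E_{p-1}/\vt^{(p-1)/2}},\qquad H_1=\overline{E_{p+1}/\vt^{(p+1)/2}}$$
are coprime, and $H$ has $(p-1)/2$ roots, all simple and different from $0,1$. Thus
\begin{equation}\label{theta}
\bar\vt=H^{-2/(p-1)} .
\end{equation}
Since $\vt^{1/2}=F(\frac12,\frac12,1;\la)$ and $H=\bar\vt^{1/2}/\bar\vt^{p/2}$, the polynomial $H$ satisfies the hypergeometric equation with parameters $(\frac12,\frac12,1)$.

We shall also need the series
$$\beta=\sum_{n\ge1}\Bigl(\sum_{d\mid n}d^{p-2}\Bigr)q^n\in\F_p[[q]],$$
a non-zero multiple of the reduction of $(E_{p-1}-1)/p$, whose Artin--Schreier equation goes back to \cite{Se,K1}. Comparison of coefficients gives
$$\xi:=\beta-\beta^p=-\tfrac1{24}(q\,d/dq)^{p-2}\bar E_2,\qquad \beta'=-\tfrac1{24}(\bar E_2-\bar E_2^p).$$
So $\xi$ is a form of weight $p^2-1$. Using $\la'=\frac12\vt\la(1-\la)$ and \eqref{theta}, we obtain
\begin{equation}\label{beta}
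H^{p+1}\xi\in\F_p[\la],\qquad
\frac{d\beta}{d\la}=\frac1{12\la(1-\la)}\Bigl(\frac{H_1^p}{H^{p+2}}-\frac{H_1}H\Bigr).
\end{equation}
In particular $d\beta/d\la$ has a pole of order exactly $p+2$ at each root of $H$. It follows that $\beta\notin\Fb(\la)$, for otherwise $\xi$ would have a pole of order at least $p(p+1)$.

Let $\Omega$ be the compositum of all Galois extensions of $\bigcup_NI_N$ of degree prime to $p$, in an algebraic closure of $\Fb((q))$. It is Galois over $K$ and closed under extraction of roots of order prime to $p$.

\begin{lemma}\label{omega}
\begin{itemize}
\item[(i)] Let $g$ be a sum of forms on an admissible group, of Gauss norm $\le1$, whose exponents have denominators prime to $p$. Then $\bar g\in\Omega$.
\item[(ii)] A finite quotient of $\Gal(\Omega/K)$ which embeds in $\PGL(\Fb)$ has order prime to $p$ or equal to $p$.
\item[(iii)] Let $\gamma\in\Omega$. If $\sigma\gamma-\gamma\in\Fb$ for all $\sigma\in\Gal(\Omega/\Fb(\la))$, then $\gamma\in\Fb\beta+\Fb(\la)$.
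\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $g$ belongs to $\G\cap\G(N)\cap\G_1(p^r)$. Let $L$ be the fraction field of the ring of sums of forms on $\G(N)\cap\G_1(p^r)$. By (V1), its residue field for the Gauss norm lies in $I_N$. The corresponding field $L'$ for the smaller group is Galois over $L$ of degree prime to $p$. Extend the Gauss norm from $L(g)$ to $L'$. The residue extension of $L'/L$ is again Galois of degree prime to $p$, and contains $\bar g$.

(ii) Let $\mathcal G_0$ be the kernel of $\Gal(\Omega/K)\to\Z_p^\times/\pm1$. By (V3), each composition factor of a finite quotient of $\mathcal G_0$ either has order prime to $p$ or is $\PSL(\F_\ell)$ for a prime $\ell\ne p$. None of them is $\Z/p$ or $\PSL(\F_{p^r})$.

Let $\bar G\subset\PGL(\Fb)$ be a quotient of order divisible by $p$. By Dickson's classification \cite{Di}, $\bar G$ is conjugate to some $\PSL(\F_{p^r})$ or $\PGL(\F_{p^r})$, or to a group of triangular matrices. Only the last is possible. The image of $\mathcal G_0$ is then solvable, hence of order prime to $p$. Being normal, it centralizes the non-trivial unipotent part of $\bar G$, and so it is trivial. Thus $\bar G$ is cyclic, and a cyclic subgroup of $\PGL(\Fb)$ of order divisible by $p$ has order $p$.

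(iii) The map $\sigma\mapsto\sigma\gamma-\gamma$ is a homomorphism to $\Fb$. It kills $\mathcal G_0\cap\Gal(\Omega/\Fb(\la))$, which is normal in $\mathcal G_0$ and hence has no quotient $\Z/p$. So it factors through a procyclic group. It is therefore a multiple of the non-zero homomorphism attached to $\beta$.
\end{proof}

\section{Equations of bounded type}

In this section and the next, $k\in\Z_p$ and $f_k$ is bounded. We write $f\in\Z_p[[q]]$ for a primitive multiple of $f_k$, and put $\Phi=E_4^{-k/4}f\in\Z_p[[z]]$.

Let $\mathsf L$ be the hypergeometric operator in $z$ attached to \eqref{fz}, and put $\partial^{(i)}=\frac1{i!}(d/dz)^i$. Division by $\mathsf L$ gives
$$\partial^{(i)}\equiv a_i+b_i\,\frac d{dz}\quad\text{modulo left multiples of }\mathsf L,\qquad a_i,b_i\in\Q_p(z).$$
We say that $(\#)_k$ is of \emph{bounded type} if the Gauss norms of all the $a_i,b_i$ are bounded, and of \emph{unbounded type} otherwise. This distinction comes from the work of Dwork and Robba \cite{DR}. In the first case we study the Galois group of $\bar f$; for such groups in general see \cite{CFV}.

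The $\partial^{(i)}$ also act in characteristic $p$. They extend uniquely to separable extensions of $K$, where they commute with automorphisms over $K$. An element killed by all $\partial^{(i)}$ with $i\ge1$ is constant.

\begin{proposition}\label{bdd}
If $(\#)_k$ is of bounded type and $\bar f\in\Omega$, then $f_k$ is classical.
\end{proposition}

For a point $P$ of the $z$-line over $\Fb$, let $(e_1,e_2)$ be the exponents of $\mathsf L$ at its lift. They are
$$(0,h),\qquad(0,\tfrac12),\qquad(-\tfrac k{12},-\tfrac k{12}+\tfrac13)$$
for $P=0,1,\infty$, and $(0,1)$ elsewhere. The series $J=\bar E_4^{p-1}=\bar E_4^{p-1}/\bar E_{p-1}^4$ belongs to $K$, and $\bar f=J^{s}\bar\Phi$ with $s=k/(4(p-1))$. Put $s_P=s\ord_PJ$, so that $s_0=0$ and $\sum_Ps_P=0$. Let $\mathcal U$ be the $\Fb$-span of the conjugates of $\bar f$ over $K$.

\begin{lemma}\label{exp}
Keep the hypotheses of Proposition \ref{bdd}. Suppose that $v\in\mathcal U$ has, above $P$, a Puiseux expansion with denominators prime to $p$ and leading exponent $\nu$. Then
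$$\nu-s_P\in\{e_1,e_2\}+\Z_{\ge0}.$$
\end{lemma}

\begin{proof}
Put $t=z-[P]$, or $t=1/z$ if $P=\infty$, and $\theta=t\,d/dt$. Let $B$ be the localization of $\W[t]$ at $(p,t)$. Up to a factor, $\mathsf L$ is a monic polynomial in $\theta$ over $B$ which is congruent to $(\theta-e_1)(\theta-e_2)$ modulo $t$. Let $\mathcal M$ be the quotient of $B[1/p][\theta]$ by the left multiples of this operator. It is free over $B[1/p]$ with basis $1,\theta$.

Let $\mathcal L\subset\mathcal M$ be the $B$-span of the classes of the $\binom\theta i$. By hypothesis $\mathcal L\subset p^{-m}(B+B\theta)$ for some $m$. The modules $\{x\in\mathcal M: t^nx\in\mathcal L\}$ increase with $n$ inside the same noetherian module, so they stabilize. Hence there is an $n$ with
$$\mathcal L\cap t^n\mathcal M\subset t\mathcal L .$$

Suppose that $\mu=\nu-s_P$ is none of the numbers $x=e_i+l$ $(i=1,2;\ 0\le l<n)$. Put
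$$\phi(X)=\prod_x\binom{X-x}{p^{\ord_p(\mu-x)}},$$
the $x$ being counted with multiplicity. This polynomial maps $\Z_p$ to $\Z_p$, so it is a $\Z_p$-combination of the $\binom Xi$. By Lucas' congruence $\phi(\mu)$ is a unit. Moreover $\phi$ is divisible by $\prod_x(X-x)$, and $\prod_x(\theta-x)$ kills $\mathcal M/t^n\mathcal M$. Thus the class of $\phi(\theta)$ lies in $t\mathcal L$. In other words, some operator
$$\mathsf P=\phi(\theta)-t\sum_i c_i\binom\theta i\qquad(c_i\in B)$$
is a left multiple of $\mathsf L$. Its reduction $\bar{\mathsf P}$ kills $\bar\Phi$.

Let $Q$ be a power of $p$ exceeding the order of $\mathsf P$ and the degree of $\phi$, and take an integer $s'\equiv s\bmod Q$. As $\bar{\mathsf P}$ commutes with multiplication by $Q$th powers, it kills $J^{-s'}\bar f$, and hence $J^{-s'}v$. The leading term gives $\phi(\nu-s'\ord_PJ)\equiv0\bmod p$. But $\phi$ modulo $p$ has period $Q$, so $\phi(\mu)\equiv0$, a contradiction.
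\end{proof}

\begin{proof}[Proof of Proposition \ref{bdd}]
Any three of the $\partial^{(i)}\Phi$ satisfy a linear relation over $\Z_p[z]$ which is non-trivial modulo $p$. Since $\partial^{(i)}J^s\in KJ^s$, any three of the $\partial^{(i)}\bar f$ are dependent over $K$, and the same relations hold for all $v\in\mathcal U$. If $v_1,v_2,v_3\in\mathcal U$ were independent over $\Fb$, their Taylor expansions at a general point would show that the matrix $(\partial^{(i)}v_l)$ has rank $3$. Hence $\dim\mathcal U\le2$.

Let $G\subset\mathrm{GL}(\mathcal U)$ be the image of $\Gal(\Omega/K)$, and $\bar G$ its projective image. The inertia group at the place over $z=0$ defined by $q$-expansions fixes $\bar f$. By Lemma \ref{omega} (ii) there are two cases.

Suppose first that $\bar G$ has order $1$ or $p$. Then each element of $G$ has a single eigenvalue, and $G$ has a common eigenvector $v$. We have $v^e\in K$ for some $e$ prime to $p$. The numbers $\nu_P=\ord_P(v^e)/e$ have sum $0$. Also $\nu_0\in\Z$, because the inertia group at $0$ has eigenvalue $1$. Summing Lemma \ref{exp} over $P\ne0$ gives
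$$-\nu_0\in-\frac k{12}+\frac16\Z_{\ge0},\qquad\text{that is,}\qquad k\in12\nu_0+2\Z_{\ge0}.$$
So $k$ is even and $h\notin\Z$. Lemma \ref{exp} at $P=0$ now gives $\nu_0\ge0$. Thus $k\ge0$ and $f_k$ is classical.

Suppose next that $\bar G$ is non-trivial of order prime to $p$. Then so is $G$, and each inertia group is tame and diagonalizable. By Lemma \ref{exp}, the leading exponents of two eigenvectors differ by $0$ or $\pm(e_1-e_2)$ modulo $\Z$. Hence the cover of the $z$-line with group $\bar G$ can be branched only at $1$ with index $2$, at $\infty$ with index $3$, and at $0$. If it is branched at $0$, then $h$ is rational and the index is the denominator $d$ of $h$.

A non-trivial tame Galois cover has at least two branch points, with equal indices if there are only two. So it is branched at $0$. The group $\bar G$ is not cyclic: otherwise $\bar f$, being an eigenvector for the inertia at $0$, would be one for $G$, and $\dim\mathcal U$ would be $1$. So $\bar G$ is $A_4$, $S_4$, $A_5$ or dihedral. In the first three cases $2\le d\le5$. In the last, the double cover cut out by a cyclic subgroup of index $2$ has at least two branch points. At each of them the inertia in $\bar G$ has order $2$, whence $d=2$. In all cases (C2) holds.
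\end{proof}

\section{Equations of unbounded type}

For $Q=p^n$ and $0\le r<Q$, let $S_r$ be the linear operator
$$S_r\Bigl(\sum A_m\la^m\Bigr)=\sum A_{r+Qm}\la^m .$$
It satisfies $S_r(X(\la^Q)Y)=X(\la)S_rY$. For $a\in\Z_p$, let $a^\dagger=(a+i)/Q$, where $0\le i<Q$ is chosen so that $a^\dagger\in\Z_p$. The next lemma is of the type of Dwork's congruences \cite{Dw}; for its version modulo $p$ see also \cite{CF}.

\begin{lemma}\label{sec}
Let $a,b,c\in\Z_p$ with $c\notin\Z_{\le0}$, and let $A_m$ be the coefficients of $F(a,b,c;\la)$. Put $a'=(a+r)^\dagger$, $b'=(b+r)^\dagger$, $c'=(c+r)^\dagger$. There is a $\Lambda\in1+p\Z_p$ such that, for all $m$,
$$A_{r+Qm}\in A_r\,\Lambda^m\frac{(a')_m(b')_m}{(c')_m\,m!}\,(1+p^2\Z_p).$$
\end{lemma}

\begin{proof}
Let $u(a)\equiv-1\bmod p$ be the product of the units among $a,a+1,\dots,a+p-1$. The inverses of these units have sum $0$ modulo $p$, so $u(a+pl)\equiv u(a)\bmod p^2$. Hence for $Q=p$ we have $(a)_{pm}\in(p\,u(a))^m(a^\dagger)_m(1+p^2\Z_p)$. By iteration,
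$$(a)_{Qm}\in C(a)^m(a^\dagger)_m(1+p^2\Z_p)$$
for every $Q$, where $C(a)/C(1)\equiv1\bmod p$. Apply this to the four factors of
$$A_{r+Qm}=A_r\frac{(a+r)_{Qm}(b+r)_{Qm}}{(c+r)_{Qm}(1+r)_{Qm}},$$
noting that $(1+r)^\dagger=1$.
\end{proof}

The following lemma is the point at which $p^2$ differs from $p$.

\begin{lemma}\label{dig}
Let $Y\in\Z_p[[\la]]$ be a primitive multiple of a series $F(a,b,c;\la)$ as in Lemma \ref{sec}. Let
$$\Pi=u\la^{r_0}\prod_{P\in\Fb^\times}(1-\la/[P])^{r_P}\qquad(u\in\W^\times,\ r_0\in\Z_{\ge0},\ r_P\in\Z_p)$$
be a finite product, and let $P\ne0,1$.
\begin{itemize}
\item[(i)] If $Y\equiv\Pi\bmod p$, then all but finitely many $p$-adic digits of $r_P$ are $0$ or $1$.
\item[(ii)] Suppose $Y\equiv\Pi\cdot(1+p(\alpha\beta+\rho))\bmod p^2$ with $\alpha\in\Fb$ and $\rho\in\Fb(\la)$. If $\alpha\neq0$ and $H(P)=0$, then $r_P\in\frac1{1-p}+\Z$. Otherwise $r_P\in\Z_{\ge0}$.
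\end{itemize}
\end{lemma}

\begin{proof}
We work under the hypothesis of (ii). The same argument read modulo $p$, up to \eqref{eps}, proves (i).

Let $Q=p^n$ be large. For each $P'\neq0$ write $r_{P'}=m_{P'}+Qr'_{P'}$ with $0\le m_{P'}<Q$, and put
$$G=u\la^{r_0}\prod(1-\la/[P'])^{m_{P'}},\qquad\Pi'=\prod(1-\la/[P']^Q)^{r'_{P'}} .$$
Modulo $p^2$, the quotient $(1-\la/[P'])^Q/(1-\la^Q/[P']^Q)$ is $1$ plus $p$ times a rational function whose only finite pole is at $P'$, of order at most $Q$. Also
$$\beta(\la)=\beta(\la^Q)+\xi+\xi^p+\dots+\xi^{Q/p},$$
and by \eqref{beta} the terms involving $\xi$ have finite poles of order at most $(p+1)Q/p$. Therefore
$$Y\equiv\Pi'(\la^Q)\,\bigl(1+p\alpha\beta(\la^Q)\bigr)\,(G+p\rho_1)\pmod{p^2},$$
where $\rho_1\in\Fb(\la)$ has a pole of order at most $2Q$ at $P$. We can write $\rho_1$ as a polynomial divided by $(\la^Q-P^Q)^2D(\la^Q)$ with $D(P^Q)\ne0$. So each $S_r\rho_1$ is a rational function with a pole of order at most $2$ at $P^Q$.

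The polynomial $\bar G=\sum_r\la^r(S_r\bar G)(\la^Q)$ vanishes at $P$ to order less than $Q$. Hence we can choose $r$ with $(S_r\bar G)(P^Q)\ne0$. For this $r$,
\begin{equation}\label{Z}
Z:=S_rY\equiv\Pi'\cdot S_rG\cdot\bigl(1+p(\alpha\beta+\rho_2)\bigr)\pmod{p^2},
\end{equation}
where $\rho_2\in\Fb(\la)$ has a pole of order at most $2$ at $P^Q$.

By Lemma \ref{sec}, $Z$ is congruent modulo $p^2$ to a primitive multiple of $F(a',b',c';\Lambda\la)$. Let a dot denote $d/d\la$. Then $y=\dot Z/Z$ satisfies a Riccati equation
\begin{equation}\label{ric}
\dot y+y^2+C_1y+C_0\equiv0\pmod{p^2},
\end{equation}
where $C_0,C_1$ are integral polynomials divided by $\la(1-\Lambda\la)$. By \eqref{Z} and \eqref{beta}, $y$ is a rational function modulo $p^2$. We expand it in $t=\la-[P]^Q$:
$$y\equiv\frac{r'_P}t+y_0+p(\alpha\dot\beta+\dot\rho_2).$$
Here $y_0$, like $C_0$ and $C_1$, is a power series in $t$. The coefficient of $t^{-2}$ in \eqref{ric} gives
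\begin{equation}\label{eps}
r'_P(r'_P-1)\equiv0\pmod p .
\end{equation}
So $r'_P\equiv\varepsilon+p\varepsilon'\bmod p^2$, where $\varepsilon\in\{0,1\}$ is the $n$th digit of $r_P$ and $\varepsilon'$ is the next one.

Put $v=\varepsilon'/t+\alpha\dot\beta+\dot\rho_2$ and $C=2y_0+C_1$. Since $\varepsilon^2=\varepsilon$, equation \eqref{ric} says that
\begin{equation}\label{lin}
\frac{\varepsilon C}t+p\Bigl(\dot v+\frac{2\varepsilon}tv+Cv\Bigr)\quad\text{has no pole modulo }p^2 .
\end{equation}
If $v$ has a pole of order $l\ge1$, the coefficient of $t^{-l-1}$ gives $l\equiv2\varepsilon\bmod p$.

Suppose $\alpha\ne0$ and $H(P)=0$. Then $H(P^Q)=0$. By \eqref{beta} we have $l=p+2$, since the pole of $\dot\rho_2$ has order at most $3$. Hence $\varepsilon=1$. This holds for all large $n$, so $r_P\in\frac1{1-p}+\Z$.

In the remaining case, $v$ has a pole of order at most $3<p$, with residue $\varepsilon'$. If $\varepsilon=0$, then $v$ has no pole, and $\varepsilon'=0$. If $\varepsilon=1$, then $v=v_2t^{-2}+\varepsilon't^{-1}+\cdots$, and \eqref{lin} modulo $p$ shows that $\bar C$ vanishes at $t=0$. The coefficient of $t^{-2}$ in \eqref{lin} is then $p\varepsilon'$, so again $\varepsilon'=0$. Thus almost all digits of $r_P$ vanish.
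\end{proof}

Let $\mathcal E_z\subset\mathcal E_\la$ be the closures of $\Q_p(z)$ and $\Q_p(\la)$ in the completion, for the Gauss norm, of the field of quotients of bounded series. Put $Y=\vt^{-k/2}f\in\Z_p[[\la]]$.

\begin{lemma}\label{one}
Suppose $(\#)_k$ is of unbounded type. Then $\Phi^{-1}d\Phi/dz\in\mathcal E_z$. If moreover $\bar f\in\Omega$, then $\bar f$ is an eigenvector for $\Gal(\Omega/K)$, and $Y\equiv\Pi\bmod p$ for a product $\Pi$ as in Lemma \ref{dig} with
\begin{equation}\label{val}
\frac k2=3r_0+\sum_{P\ne0,1}r_P .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=\Phi^{-1}d\Phi/dz$. Both $y$ and $a_i+b_iy=\partial^{(i)}\Phi/\Phi$ have norm at most $1$. So the $|b_i|$ are unbounded, and $|y+a_i/b_i|\le1/|b_i|$ shows that $y\in\mathcal E_z$.

All the $\partial^{(i)}\Phi/\Phi$ are now integral elements of $\mathcal E_z$, so $\partial^{(i)}\bar f\in K\bar f$ for all $i$. It follows that $\sigma\bar f/\bar f$ is killed by every $\partial^{(i)}$ with $i\ge1$, and is constant. Hence $\bar f^e\in K$ for some $e$ prime to $p$.

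For $P$ on the $\la$-line put $n_P=\ord_P(\bar f^e)/e$. These numbers have sum $0$. Since $\bar f^e$ is a function of $j$, we have $n_0=n_1=n_\infty\in\Z_{\ge0}$. By \eqref{theta}, $\bar Y=\bar fH^{k/(p-1)}$. So we may take $r_P=n_P+k/(p-1)$ at the $(p-1)/2$ roots of $H$, and $r_P=n_P$ at the other finite points. This gives \eqref{val}.
\end{proof}

\begin{proposition}\label{unb}
If $(\#)_k$ is of unbounded type and $f_k$ is modular modulo $p^2$, then $f_k$ is classical.
\end{proposition}

\begin{proof}
We may assume $2h\notin\Z$, so that $Y$ is hypergeometric by \eqref{fl}. By Lemma \ref{omega} (i) we have $\bar f\in\Omega$, and Lemma \ref{one} applies. Write $Y\equiv\Pi\cdot(1+p\gamma)\bmod p^2$ with $\gamma\in\Fb((\la))$.

We claim that $\gamma\in\Omega$. Raising \eqref{cong} to a power, we may assume $\bar f^e\in K$. Put $\tilde H=\prod_{H(P)=0}(1-\la/[P])$ and $\Pi_1=\Pi\tilde H^{-k/(p-1)}$. Then $\Pi_1^e=G_1/G_2$ for primitive polynomials $G_1,G_2$ in $\la$. Define $\gamma_1,\gamma_2$ by
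$$f\equiv\Pi_1(1+p\gamma_1),\qquad\vt^{(p-1)/2}\tilde H\equiv1+p\gamma_2\pmod{p^2}.$$
The integral series $(gG_2-\D^aG_1)/p$ and $(\vt^{(p-1)/2}\tilde H-1)/p$ reduce to $e\gamma_1\bar\D^a\bar G_1$ and $\gamma_2$. They become sums of forms after multiplication by a power of $\vt$. By Lemma \ref{omega} (i), $\gamma_1$ and $\gamma_2$ lie in $\Omega$, and so does $\gamma=\gamma_1-k\gamma_2/(p-1)$.

Now take the $\partial^{(i)}$ with respect to $\la$. As $Y=(1-\la+\la^2)^{k/4}\Phi$, Lemma \ref{one} shows that all the $\partial^{(i)}Y/Y$ are integral elements of $\mathcal E_\la$. So they are rational functions modulo $p^2$. The same is true for $\Pi$, and hence, by the Leibniz rule, for $Y/\Pi$. This means that $\partial^{(i)}\gamma\in\Fb(\la)$ for all $i\ge1$. Thus $\sigma\gamma-\gamma$ is constant for each $\sigma\in\Gal(\Omega/\Fb(\la))$, and Lemma \ref{omega} (iii) gives $\gamma=\alpha\beta+\rho$.

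We apply Lemma \ref{dig} (ii) to \eqref{val}. If $\alpha=0$, then $k/2\in\Z_{\ge0}$. If $\alpha\ne0$, then
$$\frac k2\in\frac{p-1}2\cdot\frac1{1-p}+\Z,$$
so $k$ is an odd integer. In both cases $f_k$ is classical.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Assume (i). Lemma \ref{den} gives $h\in\Z_p$. If the solution is $f_k^*=\D^hf_{-k-2}$, raising \eqref{cong} to a power shows that $f_{-k-2}$ is modular modulo $p^2$. So it is enough to treat $f_k$. Here $\bar f\in\Omega$ by Lemma \ref{omega} (i), and Propositions \ref{bdd} and \ref{unb} give (iii).

Assume (iii). The series $\eta^{2k}$ is $p$-integral, so the solution $f$ is bounded by the description in Section 2. Let $e$ be the denominator of $k$. For large $a$, the series $\D^af^e$ is a modular form on a congruence subgroup or a polynomial in $E_2,E_4,E_6$. As $E_2$ is a $p$-adic modular form, (ii) follows. Clearly (ii) implies (i).
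\end{proof}

\begin{remark}
Let $p\equiv1\bmod6$, and consider the non-classical solution
$$f_4^*=\frac56E_4\int\frac{\eta^{20}}{E_4^2}\,\frac{dq}q,$$
which is mixed mock modular (see Guerzhoy \cite{Gu}). The series attached to $f_{-6}$ in \eqref{fw} has coefficients $\frac5{6m+5}\binom{m-5/6}m$. If $p^s\mid6m+5$, then adding $m$ to $-5/6$ causes at least $s$ carries, so these coefficients are $p$-integral by Kummer's theorem. Hence $E_4+p^nf_4^*$ is a non-modular solution congruent to $E_4$ modulo $p^n$. This is why Theorem 1 concerns normalized solutions.

The same example shows that some condition on the group is needed. The functions $x=E_4/\eta^8$ and $y=E_6/\eta^{12}$ identify the modular curve of the commutator subgroup of $\PSL(\Z)$ with $y^2=x^3-1728$. The series $f_4^*/E_4$ is a linear combination of $y/x$ and $Z=\int x\,dx/y$, so $Z$ is bounded. Write $p=\pi\pi'$ in the endomorphism ring of this curve, with $\pi'$ a $p$-adic unit. Since $[\pi']$ multiplies the cohomology class of $x\,dx/y$ by $\pi$, the function $G_n=Z\circ[\pi']^n-\pi^nZ$ is rational, with simple poles on the kernel of $[\pi']^n$ and no others. As $[\pi']$ is an automorphism of the formal group, $G_n\circ[\pi']^{-n}$ tends to $Z$. Thus $\D f_4^*$ is a uniform limit of modular forms on subgroups of index $6p^n$.
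\end{remark}

\section{Congruences modulo $p$}

\begin{proof}[Proof of Theorem 2 (i)]
For $k\in\K$ put
$$\mu=-h=\frac{p-1}6\sum_{i\ge0}(1-\varepsilon_i)p^i .$$
The sequence $(\varepsilon_i)$ is a string of blocks, namely $1$ and $0$ if $p\equiv1\bmod6$, and $1$ and $00$ if $p\equiv5\bmod6$. Deleting the first block gives $k_1\in\K$, with a corresponding $\mu_1$, and
$$\mu=d+Q\mu_1 .$$
For the block $1$ we have $Q=p$ and $d=0$. For the other block, $Q=p$ or $p^2$ is congruent to $1$ modulo $6$, and $d=(Q-1)/6$. In particular $\mu$ is not a negative integer, so $f_k$ exists. Put $\mu_*=d/(1-Q)$, which is $0$ or $-1/6$.

Let $c_m(\mu)$ be the coefficients of $F(\frac16,\frac56,1+\mu;w)$. We claim that they are $p$-integral, and that
\begin{equation}\label{lucas}
c_{r+Qm}(\mu)\equiv c_r(\mu_*)\,c_m(\mu_1)\pmod p\qquad(0\le r<Q).
\end{equation}
In Lemma \ref{sec} the new parameters are, up to the order of the first two, $\frac16$, $\frac56$ and $1+\mu_1$, increased by $1$ when $r>Q/6$, $r>5Q/6$ and $r\ge Q-d$ respectively. Furthermore
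$$\frac{c_r(\mu)}{c_r(\mu_*)}=\prod_{l=1}^r\frac{\mu_*+l}{\mu+l}.$$
Each factor is $1$ modulo $p$, except for $l=Q-d$ when $d\neq0$, where it is $5/(6(1+\mu_1))$. So, up to a factor in $1+p\Z_p$, the quotient $c_{r+Qm}(\mu)/c_r(\mu_*)$ equals
$$\begin{cases}
c_m(\mu_1),& r<Q/6,\\
(6m+1)\,c_m(\mu_1),&Q/6<r<5Q/6,\\
\frac15(6m+1)(6m+5)\,c_m(\mu_1),&r>5Q/6,\ d=0,\\
6(m+1)\,c_{m+1}(\mu_1),&r>5Q/6,\ d\ne0 .
\end{cases}$$
The third case does not occur for $p=5$. The numbers $c_r(0)=\binom{-1/6}r\binom{-5/6}r$ and $c_r(-\frac16)=(-1)^r\binom{-1/6}r$ are $p$-integral, and by Lucas' congruence $p\mid c_r(\mu_*)$ for $Q/6<r<Q$. The claim follows by induction on $r+Qm$, for all $k\in\K$ at once.

By \eqref{fw} and \eqref{lucas}, $f_k$ is integral and $\bar f_k=C\bar f_{k_1}^{\,Q}$, where the series $C$ depends only on the first block. The constant sequences give $k=k_1=-1$ and $k=k_1=0$, for which $f_k=1$. Hence $C=1$ for both blocks. So $\bar f_k$ is a $p^n$th power for every $n$, and equals $1$.
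\end{proof}

\begin{proof}[Proof of Theorem 2 (ii)]
Let $k=k_0+6n\notin\Z$ with $k_0\in\K$. Then $f_{k_0}$ is not classical either. By (i) and Proposition \ref{bdd}, $(\#)_{k_0}$ is of unbounded type. We use the recursions of \cite[Proposition 1]{KK}, which are identities in $k$:
$$f_{k-6}=\frac{k-5}{288k(k-4)}\frac{[f_k,E_4]}\D,\qquad f_{k+6}=E_6f_k+\frac3{2(k+1)}[f_k,E_4],$$
where
$$[f_k,E_4]=kf_kE_4'-4f_k'E_4=-4E_6f_k\,\frac z\Phi\frac{d\Phi}{dz}.$$
With Lemma \ref{one}, they show by induction on $|n|$ that $f_k$ is bounded and lies in $E_6^nf_{k_0}\mathcal E_z$. Hence $\bar f\in\bar E_6^nK$ is a meromorphic form modulo $p$ of level one. It is holomorphic at the cusp. At an ordinary point $P\ne0,1$ of the $\la$-line its order is the integer $r_P$, which is non-negative by Lemma \ref{dig} (i). Multiplication by a power of $\bar E_{p-1}=1$ removes the remaining poles. The result is an isobaric polynomial in $\bar E_4,\bar E_6$, as required.

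Conversely, suppose $f_k$ is not classical and has a primitive multiple $f$ as in the theorem. Then $k\in\Z_p$ by Lemma \ref{den}, and $\bar f\in I_N$ for some $N$. By Proposition \ref{bdd} and Lemma \ref{one}, $\bar f$ is a Galois eigenvector. It is fixed by $T$, hence by $\SL(\Z/N)$, and $\Z_p^\times$ acts on it by $u\mapsto u^\kappa$ for an even integer $\kappa$. Thus $G_0=\bar f\bar\vt^{-\kappa/2}\in\Fb(\la)$, and
$$\bar Y=G_0H^s,\qquad k=\kappa+(p-1)s .$$

We apply Lemma \ref{dig} (i). It shows that $G_0$ has no finite poles except possibly at the roots of $H$. If $s$ were an integer, all the $r_P$ would be non-negative integers, and $f_k$ would be classical by \eqref{val}. So almost all digits of $s$ are $0$ or $1$, and infinitely many are $1$. After adding a suitable multiple of $p-1$ to $\kappa$, we may assume that $G_0$ is a polynomial and that $s=\sum\varepsilon_ip^i$ with all $\varepsilon_i\in\{0,1\}$. If $k$ were an integer, the $\varepsilon_i$ would be eventually constant, hence eventually $1$, and $k$ would be odd. Therefore $k\notin\Z$.

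Put $s_n=\sum_{i<n}\varepsilon_ip^i$ and $k_n=\kappa+(p-1)s_n$. Take a large $n$ with $\varepsilon_n=1$, and let $Q=p^n$ and $r=\ord_0G_0$. The polynomial $G_0H^{s_n}$ has degree at most $\deg G_0+(Q-1)/2<Q$. So $S_r\bar Y$ is a non-zero multiple of $H^{(s-s_n)/Q}$, which is $H$ times a $p$th power. By Lemma \ref{sec}, $H$ satisfies the hypergeometric equation with parameters $(a',b',c')$. Subtracting the one with parameters $(\frac12,\frac12,1)$, we get
$$\bigl(c'-1-(a'+b'-1)\la\bigr)\frac{dH}{d\la}=\Bigl(a'b'-\frac14\Bigr)H .$$
As $H$ has at least two simple roots, $c'\equiv1\bmod p$.

Now $Qc'=(2-k)/3+r+i$ with $0\le i<Q$, and $k\equiv k_{n+1}\bmod pQ$. So the integer
$$k_{n+1}-2-3r+3(Q-i)$$
is divisible by $pQ$. It lies between $(p-1)Q-\mathrm O(1)$ and $(p+3)Q+\mathrm O(1)$, hence it equals $pQ$. Thus $k_{n+1}+1\equiv p^{n+1}\bmod3$. Since $k_n=k_{n+1}-(p-1)p^n$ is even, we conclude that
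\begin{equation}\label{six}
k_n+1\equiv p^n\pmod6\qquad\text{for all large $n$ with }\varepsilon_n=1 .
\end{equation}
Fix one such $n_0$. Let $\tilde\varepsilon_i=1$ for $i<n_0$ and $\tilde\varepsilon_i=\varepsilon_i$ for $i\ge n_0$, and put $\tilde k=(p-1)\sum\tilde\varepsilon_ip^i$. By \eqref{six}, $k-\tilde k=k_{n_0}+1-p^{n_0}\in6\Z$, and
$$(p-1)\sum_{i<n}(1-\tilde\varepsilon_i)p^i\equiv0\pmod3\qquad\text{whenever }\tilde\varepsilon_n=1 .$$
For $p\equiv5\bmod6$ this says that each maximal run of $0$'s has even length. Hence $\tilde k\in\K$.
\end{proof}

\section{The primes $2$ and $3$}

Let $p=2$ or $3$. Since $E_4\equiv1\bmod 240$, the binomial series shows that $E_4^{s/4}$ is a $p$-adic modular form for every $s\in\Z_p$. It lies in $V_1$ and is an eigenvector for $\Z_p^\times$.

\begin{proof}[Proof of Theorem 3 (i)]
The series $w_1=w/432$ satisfies $w_1(1-432w_1)=1/j$. So it is a power series in $1/j=\D/E_4^3$ with integral coefficients tending to $0$, and is a $p$-adic modular form. By Lemma \ref{den} (i), so is $F(\frac16,\frac56,1-h;w)$.

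Next, $R=E_4^{3/2}(1-432w_1)$ lies in $1+72\Z_p[[q]]$. Hence $X=\frac1{72}\log R=-q+\cdots$ is an integral $p$-adic modular form and a coordinate on the disc $|q|<1$. The remaining factor in \eqref{fw} is
$$R^h=\exp\bigl(12(k+1)X\bigr),$$
whose radius of convergence in $X$ is $1/\delta$. If $\delta<1$, it is a $p$-adic modular form. If $\delta=1$, its $p$th power is one. If $\delta>1$, the argument of Lemma \ref{den} (ii) shows that $f_k$ is not bounded.
\end{proof}

\begin{lemma}\label{U}
If $G\in V_1$ is an eigenvector for $\Z_p^\times$, then $U^nG$ converges uniformly as $n\to\infty$.
\end{lemma}

\begin{proof}
The difference $G_1=UG-G$ has the same character and no constant term. We must show that $U^nG_1\to0$. The character is trivial modulo $p$, because $\Z_p^\times/\pm1$ is a pro-$p$ group. The only supersingular invariant is $j=0$, and $1/j\equiv\D\bmod p$. So (V3) gives $\bar G_1\in\bar\D\,\Fb[\bar\D]$.

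We have $U\bar\D^{pm}=\bar\D^m$. For $p\nmid m$ we have $U\bar\D^m=0$, since $(\bar\D^m)'=m\bar\D^m$. Thus $U^nG_1\in pV_1$ for some $n$. Divide by $p$ and repeat.
\end{proof}

\begin{proof}[Proof of Theorem 3 (ii)]
If $f_k$ is classical, the denominator of $k$ is $1$ or $5$, or possibly $2$ when $p=3$. So there are arbitrarily large $\sigma\in\Q\cap\Z_p$ with $k+12\sigma\in\Z$, and in case (C3) we take $\sigma\in\Z$. Then $\D^\sigma f_k$ is a modular form on a congruence subgroup or a polynomial in $E_2,E_4,E_6$.

Conversely, suppose that $g=\D^\sigma f_k$ is a $p$-adic modular form and that $f_k$ is not classical. By (V1), $g\in V_N[1/p]$ for some $N$. The equation for $g$ obtained from $(\#)_k$ is homogeneous of weight $4$. By (V2), its space of solutions in $V_N[1/p]$ is stable under $\SL(\Z/N)\times\Z_p^\times$.

We claim that $g$ is an eigenvector for this group. This is clear if the space has dimension $1$. Otherwise it is spanned by $g$ and $\D^\sigma f_k^*$, and $h$ is rational. The projective order of $T$ is the denominator of $h$, which is at least $7$ because it is prime to $p$. The projective image of $\SL(\Z/N)$ is therefore cyclic or dihedral. As it is generated by the conjugates of $T$, it is cyclic. So the two eigenlines of $T$ are stable under $\SL(\Z/N)$, and also under $\Z_p^\times$, which commutes with $T$. This proves the claim.

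The characters of $\SL(\Z)$ are those of the powers of $\eta^2$, and are determined by their values at $T$. So $12\sigma\in\Z$, and $\D^af_k$ is an eigenvector in $V_1[1/p]$ for any integer $a\ge\sigma$. The group $\Z_p^\times$ permutes the cusps of the Igusa tower of level one transitively, and $\D$ vanishes simply at these cusps and nowhere else. Hence $f_k$ itself is an eigenvector in $V_1[1/p]$.

Put $t=1/j$ and write $E_4^{-k/4}f_k=\sum A_mt^m$. Since $t'/t=E_6/E_4$, the number $A_m$ is the constant term of the $q$-expansion of $Gt^{-m}$, where $G=E_4^{-k/4-1}E_6f_k$. For $n\ge s$ we have $t(q)^{-p^n}\equiv t(q^{p^{n-s}})^{-p^s}\bmod p^s$. So $A_{p^n}$ differs from the constant term of $(U^{n-s}G)\,t^{-p^s}$ by at most $p^{-s}|G|$. By Lemma \ref{U}, the sequence $A_{p^n}$ converges.

On the other hand, \eqref{fz} gives
$$A_m=\frac{12^m}{m!^2}\binom{m-h}m^{-1}\prod_{i=0}^{m-1}(12i-k)(12i+4-k),$$
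and the last product is a unit because $k=6h-1$. Take $m=p^n$. Then $12^m/m!^2$ has valuation $2/(p-1)$. So the limit of $A_{p^n}$ is not $0$, and the valuation of $\binom{p^n-h}{p^n}$ is eventually constant.

Let $\mu_0,\mu_1,\dots$ be the digits of $-h$. By Kummer's theorem, this valuation is the length of the run of digits $p-1$ beginning at $\mu_n$, which is finite since $h\notin\Z$. A positive length drops by one when $n$ increases by one. Hence $\mu_n\ne p-1$ for large $n$. For $p=2$ this gives $h\in\Z$. For $p=3$ we obtain
$$\frac{A_{3^n}}3\equiv-\frac1{1+\mu_n}\pmod3 ,$$
so $\mu_n$ is eventually constant, and $2h\in\Z$. In both cases $f_k$ is classical, a contradiction.
\end{proof}

\end{document}
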